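\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\rad}{H^{\diamond}}

\title{A short proof that $c$-crossing-critical graphs have\\ bounded degree exactly when $c\le 12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bokal, Dvo\v{r}\'ak, Hlin\v{e}n\'y, Lea\~nos, Mohar and Wiedera proved that $c$-crossing-critical graphs have bounded maximum degree when $c\le 12$, and that for each $c\ge13$ there are $3$-connected ones with arbitrarily many vertices of arbitrarily large degree. We give a short proof of both statements. The first follows from a breadth-first search in the vertex--face incidence graph of an optimal drawing. It comes with an explicit bound and uses none of the structure theorems on path-width, bonds and nests. The second follows from a single construction for all $c\ge 13$, whose crossing number is bounded by a count with two cases.
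\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of edge crossings with which $G$ can be drawn in the plane. A graph is \emph{$c$-crossing-critical} if it is minimal, under taking subgraphs, among the graphs of crossing number at least $c$. For $c=1$ these are the subdivisions of $K_5$ and $K_{3,3}$. For every $c\ge2$, \v{S}ir\'a\v{n}~\cite{siran} and Kochol~\cite{kochol} found infinitely many essentially different examples.

Nevertheless, these graphs are restricted in several ways. Richter and Thomassen~\cite{RT} bounded their crossing number in terms of $c$, and Hlin\v{e}n\'y~\cite{H} bounded their path-width. Hlin\v{e}n\'y and Salazar~\cite{HS} bounded the number of internally disjoint paths between two vertices, and Hern\'andez-V\'elez, Salazar and Thomas~\cite{HST} bounded the depth of nested cycles in their optimal drawings. Richter conjectured that the maximum degree is bounded as well. Dvo\v{r}\'ak and Mohar~\cite{DM} refuted this for $c\ge171$, and Bokal et al.~\cite{B} located the exact threshold. We reprove their result, which consists of the following two theorems.

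\begin{theorem}\label{th:bounded}
There is an integer $D$ that bounds the maximum degree of all $c$-crossing-critical graphs with $1\le c\le12$. One may take $D=10^{200}$.
\end{theorem}

\begin{theorem}\label{th:construction}
Let $c\ge13$ and $d,m\ge1$ be integers. Then some $3$-connected $c$-crossing-critical graph has at least $m$ vertices of degree at least $d$.
\end{theorem}

The proof of Theorem~\ref{th:bounded} in~\cite{B}, which states no value of $D$, invokes all four bounds mentioned above. It combines them with an analysis of combs and fan-grids to find many paths from a vertex to a face, and then redraws the graph by cutting and mirroring. We keep the idea of this last step and let its target be either a face or a vertex. It then bounds the branching of a breadth-first search forest. A replacement argument with concentric cycles, in the manner of~\cite{H,HST}, bounds the depth of the forest, and the theorem follows. Of the four bounds, only that of Richter and Thomassen is used.

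The proof of Theorem~\ref{th:construction} in~\cite{B} starts from a graph whose crossing number was certified by computer. It continues with an induction, a vertex-splitting lemma and the zip product theorem~\cite{BCL}. Hlin\v{e}n\'y and Korbela~\cite{HK} replaced the computation by a series of redrawings and case analyses, one of which has twenty cases. We use a variant of the bowtie-and-wedges graph of~\cite{B}, but treat it by the method of~\cite{DM}: make a frame uncrossable, compare its two orientations, and pass to a critical subgraph. We show that this subgraph retains every adjacency, so it is $3$-connected, and that changing one matching gives every $c\ge13$. Unlike~\cite{B,HK}, we do not list the edge multiplicities of the resulting graph, which the theorem does not require. Its underlying simple graph is explicit.

Section~\ref{sc:prelim} fixes the terminology. Sections~\ref{sc:structure} and~\ref{sc:bounded} prove Theorem~\ref{th:bounded}. Section~\ref{sc:construction}, which is independent of them, proves Theorem~\ref{th:construction}. Section~\ref{sc:conclusion} contains some remarks.

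\section{Drawings, bridges and the radial graph}\label{sc:prelim}

As in~\cite{B}, graphs may have parallel edges. We draw them on the sphere, with edges as polygonal curves that pass through no vertex, no three of them crossing at one point. In an \emph{optimal} drawing, that is, one with $\crn(G)$ crossings, no edge crosses itself or an adjacent edge. A subgraph is \emph{uncrossed} in a drawing $\cD$ if none of its edges takes part in a crossing. For a subgraph $S$, we write $\crn_{\cD}(S)$ for the number of crossings between edges of $S$.

\begin{theorem}[\cite{RT}]\label{th:RT}
If $G$ is $c$-crossing-critical, then $\crn(G)\le\lceil 5c/2+16\rceil$.
\end{theorem}

Let $B$ be a subgraph of $G$. A \emph{$B$-bridge} is either an edge outside $B$ with both ends in $B$, or a component of $G-V(B)$ together with its edges to $B$ and their ends. Its vertices in $B$ are its \emph{attachments}, and the rest of it is its \emph{interior}. Since the interior is connected, a bridge of an uncrossed cycle lies on one side of that cycle. This gives the following.

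\begin{observation}\label{ob:disk}
Let a cycle $C$ be uncrossed in a drawing $\cD$, and let $S$ be a $C$-bridge. Then $S$ can be drawn with $\crn_{\cD}(S)$ crossings in a closed disk, so that it meets the boundary exactly in its attachments, in their cyclic order on $C$.
\end{observation}

The \emph{planarization} $H$ of a drawing arises by turning each crossing into a \emph{crossing vertex}. If the drawing is optimal and $G$ is $2$-connected, then $H$ is $2$-connected (see also~\cite{DHM}). Indeed, a cutvertex of $H$ would be a crossing vertex. As $G$ has no cut edge, a separating curve through it would have two half-edges on each side, and mirroring one side would remove the crossing.

The \emph{radial graph} $\rad$ has the vertices and the faces of $H$ as its \emph{nodes}, each face being adjacent to the vertices on its boundary. We draw it without crossings by choosing a point in each face. Paths of $\rad$ thus become curves that meet $H$ only in vertices. Internally disjoint curves with the same two ends divide the sphere into closed disks, which we call \emph{lunes}.

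\section{Structure of crossing-critical graphs around a vertex}\label{sc:structure}

In this section and in Lemma~\ref{lem:width}, let $G$ be a $2$-connected $c$-crossing-critical graph with $c\le12$. Subdividing every edge preserves criticality and the maximum degree. We may therefore assume that $G$ is simple and that no two vertices of degree greater than two are adjacent. Fix a vertex $v$ of $G$ and an optimal drawing $\cD$, with planarization $H$. By Theorem~\ref{th:RT}, it has at most $46$ crossings.

For an edge $e$, let $\cD_e$ be an optimal drawing of $G-e$. It has at most $c-1\le11$ crossings, and hence at most $22$ crossed edges. Consequently,
\begin{equation}\label{eq:23}
\text{among any $23$ edge-disjoint subgraphs of $G-e$, one is uncrossed in $\cD_e$.}
\end{equation}

\begin{lemma}\label{lem:depth}
In $\rad-v$, every face incident with $v$ has distance at most $49$ from some crossing vertex.
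\end{lemma}

\begin{proof}
Suppose that a face $f$ violates this. For $0\le i\le24$, let $F_i$ be the set of faces at distance at most $2i$ from $f$ in $\rad-v$, and let $B_i$ be the union of their boundary cycles. Then $B_i$ has no crossing vertex, so it is an uncrossed subgraph of $G$. The set $F_{i+1}$ consists of all faces around the vertices of $B_i-v$. Consecutive faces around a vertex share an edge, so by induction every $B_i$ is $2$-connected.

Call a face of $B_i$ a \emph{hole} if it is not in $F_i$, and let $O_i$ be the union of the cycles bounding the holes. For $i\ge1$, each vertex of $B_{i-1}-v$ is surrounded by faces of $F_i$, and so it is not in $O_i$. Hence $O_1,\dots,O_{23}$ are edge-disjoint from each other and from $B_0$. Choose an edge $e$ of $B_0$. By~\eqref{eq:23}, some $O_i$ with $1\le i\le23$ is uncrossed in $\cD_e$.

Distinct $B_i$-bridges of $G$ do not cross in $\cD$. To see this, note that any crossing lies in a hole of $B_{i+1}$, bounded by a cycle $C'$, and that the closure of this hole avoids $B_i-v$. As $G-v$ is connected, each of the two crossing edges has an end joined to $C'-v$ by a path of $G-v$ within this closure. So both edges belong to the bridge containing $C'-v$.

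Each $B_i$-bridge $S$ lies in a hole of $B_i$, bounded by a cycle $C\subseteq O_i$. In the planarization of $S$, take a tree whose leaves are the attachments of $S$, and thicken it to a thin disk. The attachments lie on the boundary of this disk in their order on $C$. Apart from the attachments, the disks so obtained avoid each other and $B_i$. Redraw each bridge in its disk by Observation~\ref{ob:disk}, applied to $\cD_e$. This draws $G$ with $\sum_S\crn_{\cD_e}(S)<c$ crossings, a contradiction.
\end{proof}

The next lemma converts paths of $\rad$ into paths of $H$. We write $\partial a$ for the cycle bounding a face $a$.

\begin{lemma}\label{lem:paths}
Suppose that $\rad$ has $2t+1$ internally disjoint paths from $v$ to a node $a\ne v$. If $a$ is a vertex, then $H$ has $t$ internally disjoint paths from $v$ to $a$. If $a$ is a face, then $H$ has $t$ paths starting at $v$ and otherwise disjoint, each meeting $\partial a-v$ exactly in its last vertex.
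\end{lemma}

\begin{proof}
Discard one path so that none of the others is a single edge. The others form $2t$ lunes. Take every second lune; these meet each other only in $v$ and $a$.

Consider such a lune and one of its two bounding paths. This path splits each face through which it passes into two parts, one of which lies in the lune. Following the boundaries of these parts, we obtain a walk of $H$ within the lune, from $v$ to $a$ or to $\partial a-v$, respectively. The walk contains a path as required.
\end{proof}

\section{Bounded maximum degree for $c\le12$}\label{sc:bounded}

The following redrawing lemma is the core of the proof. Its final step is the mirroring argument of~\cite[Lemma~4.1]{B}. The case in which $a$ is a vertex replaces the theorem of~\cite{HS}.

\begin{lemma}\label{lem:width}
No node $a\ne v$ is joined to $v$ by $10^4$ internally disjoint paths of $\rad$.
\end{lemma}

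\begin{proof}
Suppose otherwise, and take $48\cdot95$ paths from Lemma~\ref{lem:paths}. If $a$ is a face, prolong them inside this face to the point $a$. Split the resulting curves into $48$ groups of $95$ consecutive ones. The lunes spanned by the groups meet only in $v$ and $a$, neither of which is a crossing. At most $46$ of these lunes contain a crossing. If $a$ is a face incident with $v$, at most one contains the corner of this face at $v$. Let $Z$ be a lune of neither kind, and let $P_0,\dots,P_{94}$ be its paths in order. They are paths of $G$. For each such path $P$, put $P^\circ=P-\{v,a\}$; this is a nonempty path.

Let $C_i$ be the cycle formed by $P_i$, $P_{i+1}$ and, if $a$ is a face, the segment of $\partial a$ in $Z$ between their ends. Let $e$ be the edge of $P_{47}$ at $v$. By~\eqref{eq:23}, there are cycles
\[
C_L\in\{C_1,C_3,\dots,C_{45}\}\quad\text{and}\quad C_R\in\{C_{48},C_{50},\dots,C_{92}\}
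\]
that are uncrossed in $\cD_e$. Name their paths $L,L'\subseteq C_L$ and $R',R\subseteq C_R$, so that $P_0,L,L',R',R,P_{94}$ appear in this order.

\medskip\noindent\emph{Separating a plane part.}
Call an $(L\cup R)$-bridge of $G$ \emph{near} if its interior lies in the interior of $Z$, and \emph{far} otherwise. Let $S$ be the union of the far bridges. Let $N$ be the union of $L$, $R$ and the near bridges. Then $N$ is uncrossed in $\cD$, and it contains $C_L$, $C_R$ and $e$.

A far bridge attached to $L^\circ$ must leave the region between $P_0$ and $L$, so it is the bridge containing $P_0$. Likewise, only the far bridge containing $P_{94}$ can attach to $R^\circ$. By $2$-connectivity, any further far bridge has the attachments $v$ and $a$, and exists only if $a$ is a vertex.

Each attachment of $S$ on $L^\circ$ can be reached from $P_0$ by a curve that runs between $P_0$ and $L$ and otherwise avoids $N$, and similarly for $R^\circ$. We can therefore shrink $Z$ to a closed disk $\Delta\supseteq N$ whose boundary consists of two arcs from $v$ to $a$. One arc visits the attachments of $S$ on $L$ in their order along $L$, and the other does the same for $R$. The boundary meets $N$ in no further points.

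Suppose that no far bridge attaches to both $L^\circ$ and $R^\circ$. Then each far bridge is a $C_L$-bridge or a $C_R$-bridge, and Observation~\ref{ob:disk} applied to $\cD_e$ draws it in a disk. Place these disks outside $\Delta$: the one attached to $L^\circ$ along the first arc, the one attached to $R^\circ$ along the second, and the others side by side between them. This draws $G$ with fewer than $c$ crossings. Hence some far bridge $S_0$ attaches to both $L^\circ$ and $R^\circ$, and no other far bridge attaches to either.

Take a largest family $\mathcal Q$ of edge-disjoint paths from $L^\circ$ to $R^\circ$ in $N-\{v,a\}$, with no inner vertex on $L\cup R$, and let $r=|\mathcal Q|$. These paths avoid $e$. In $\cD$ they run between $L$ and $R$, so they meet $L'$ and $R'$. By Menger's theorem and planar duality, some arc from $v$ to $a$ between $L$ and $R$ passes through no other vertex and crosses exactly $r$ edges, say $e_1,\dots,e_r$ in this order. It cuts $\Delta$ into a left and a right \emph{half}, each having $r$ loose ends of edges on its boundary.

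\medskip\noindent\emph{Making room for the halves.}
In $\cD_e$ we find closed disks $\Delta_L,\Delta_R$ with disjoint interiors such that:
\begin{itemize}
\item $L\subseteq\partial\Delta_L$ and $R\subseteq\partial\Delta_R$, and $S$ meets the disks only in its attachments;
\item every path of $\mathcal Q$ contains a curve from $\partial\Delta_L\setminus L$ to $\partial\Delta_R\setminus R$ that otherwise avoids both disks.
\end{itemize}
If $a$ is a face, the uncrossed cycles $C_L$ and $C_R$ meet only in $v$, so they bound disks with disjoint interiors. Take these disks. The bridge $S=S_0$ lies outside them, since it attaches to both $C_L-v$ and $C_R-v$. For the same reason, so does a minimal subpath from $L'$ to $R'$ of any path of $\mathcal Q$.

If $a$ is a vertex, the uncrossed paths $L,L',R$ divide the sphere into three lunes, and $S_0$ lies in the one bounded by $L\cup R$. The paths of $\mathcal Q$ meet $L'$ in inner vertices, so they lie on the other side of the cycle $L\cup R$. Take thin disks along $L$ and $R$ on that other side.

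\medskip\noindent\emph{Redrawing.}
Keep only the drawing of $S$ from $\cD_e$. Paste the two halves of $\Delta$ onto $\Delta_L$ and $\Delta_R$, matching $v$, the attachments of $S$, and $a$ if it is a vertex. It remains to join the loose ends. If $r=0$, we already have a contradiction. Otherwise, among the $r$ curves given by $\mathcal Q$, choose one with the fewest crossings with $S$. Remove its loops to get an arc $J$, and let $s_1,\dots,s_k$ be the crossings of $J$ with $S$, in order. Since the paths of $\mathcal Q$ are edge-disjoint,
\begin{equation}\label{eq:budget}
\crn_{\cD_e}(S)+kr\le c-1\le11.
\end{equation}
So it suffices to join the loose ends with at most $kr$ new crossings.

We may paste so that the loose ends lie on the arcs of $\partial\Delta_L\setminus L$ and $\partial\Delta_R\setminus R$ between $v$ and $J$. Let $\gamma$ be the simple closed curve that starts at $v$, follows the first of these arcs just outside $\Delta_L$, continues along $J$, and returns to $v$ along the second arc just outside $\Delta_R$. Extend the loose ends to $\gamma$. After leaving $v$, the curve $\gamma$ meets the drawing exactly in
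\[
e_1,\dots,e_r,\quad s_1,\dots,s_k,\quad e_r,\dots,e_1.
\]
If $\Delta_L$ and $\Delta_R$ lie on the same side of $\gamma$, join the loose ends by $r$ nested arcs running along the other side of $\gamma$. This costs $kr$ crossings. If $r=1$, one arc along $\gamma$ costs $k$ crossings wherever the disks lie.

In the remaining case, $r\ge2$ and $\gamma$ separates the disks. Cut along $\gamma$. The side containing $\Delta_L$ has the ends $e_1,\dots,e_r,s_1,\dots,s_k$, and the other side has $s_1,\dots,s_k,e_r,\dots,e_1$. Mirror the first side and shrink it slightly, keeping $v$ fixed. Its ends now read $s_k,\dots,s_1,e_r,\dots,e_1$, so all ends can be rejoined with $\binom k2$ crossings. By~\eqref{eq:budget} we have $k\le5$, and therefore $\binom k2\le2k\le kr$.

In every case $G$ has a drawing with fewer than $c$ crossings, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
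First let $G$ and $v$ be as in Section~\ref{sc:structure}. Grow a breadth-first search forest in $\rad-v$ with the crossing vertices as roots. Keep only its paths from the roots to the $\deg(v)$ faces incident with $v$. By Lemma~\ref{lem:depth}, this leaves at most $46$ trees, each of depth at most $49$. A node with $j$ children is joined to $v$ by $j$ internally disjoint paths of $\rad$, one through the subtree of each child. Thus $j<10^4$ by Lemma~\ref{lem:width}. Each tree therefore has at most $(10^4)^{49}$ nodes, and $\deg(v)\le46\cdot10^{196}$.

Now let $G$ be any $c$-crossing-critical graph with $c\le12$. For a block $B$ of $G$, put $c'=c-(\crn(G)-\crn(B))$. The crossing number is additive over blocks, so $\crn(B)\ge c'>\crn(B-e)$ for each edge $e$ of $B$. Hence $B$ is $c'$-crossing-critical with $1\le c'\le12$. In particular, all blocks are nonplanar, and $\crn(G)-\crn(B)\le11$ shows that there are at most $12$ of them. All degrees in $G$ are thus at most $12\cdot46\cdot10^{196}<10^{200}$.
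\end{proof}

\section{Crossing-critical graphs with large degrees for $c\ge13$}\label{sc:construction}

Let $c\ge13$ and $d\ge1$, and assume without loss of generality that $m\ge2$. Write $c=2k+1+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $k\ge6$, and put $n=dm$.

\begin{definition}\label{def:graph}
The simple graph $\Gamma$ has the vertices $x_1,\dots,x_m$, the vertices $b_0,\dots,b_n$, the vertices $u_l,v_l$ for $1\le l\le k$, and the vertices $p_i,q_i$ for $1\le i\le n$. Write $z_i$ for $x_{\lceil i/d\rceil}$. The \emph{thick} edges of $\Gamma$ are
\begin{itemize}
\item the edges of the cycles $C_u=x_1u_1\dots u_kb_0x_1$ and $C_v=x_mb_nv_1\dots v_kx_m$,
\item the edges of the \emph{spine} $x_1\dots x_m$, and the edges $b_{i-1}p_i$ and $q_ib_i$ for $1\le i\le n$.
\end{itemize}
The \emph{thin} edges of $\Gamma$ are
\begin{itemize}
\item the edges $b_{i-1}b_i$ and $p_iq_i$ and the \emph{spokes} $p_iz_i$ and $q_iz_i$, for $1\le i\le n$,
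\item the \emph{links} $u_lv_l$ for $1\le l\le k$, except that if $\varepsilon=1$, then one pair of consecutive links, chosen arbitrarily, exchange their ends on $C_v$.
\end{itemize}
A drawing of a subgraph of $\Gamma$ is \emph{admissible} if no thick edge is crossed.
\end{definition}

The graph is shown in Figure~\ref{fig:graph}. Each $x_j$ is incident with $2d$ spokes. The vertices $b_0$ and $b_n$ are joined by the edge-disjoint paths
\[
A=b_0b_1\dots b_n\quad\text{and}\quad A'=b_0p_1q_1b_1p_2q_2b_2\dots p_nq_nb_n.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
 vx/.style={circle,fill=black,inner sep=1.4pt},
 tk/.style={line width=2pt}]
\draw[tk] (0,0) rectangle (12,7);
\foreach \t in {1,...,6}{
 \draw[blue] (0,1.75+0.5*\t)--(12,1.75+0.5*\t);
 \node[vx,label=left:$u_{\t}$] at (0,1.75+0.5*\t) {};
 \node[vx,label=right:$v_{\t}$] at (12,1.75+0.5*\t) {};}
\foreach \t in {1,2,3}{
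 \node[vx,label=above:$x_{\t}$] (T\t) at (6*\t-6,7) {};
 \node[vx,label=below:$x_{\t}$] (B\t) at (6*\t-6,0) {};}
\node[vx,label=left:$b_0$] (b0) at (0,5.4) {};
\node[vx,label=above:$b_1$] (b1) at (5,5.4) {};
\node[vx,label=below:$b_2$] (b2) at (7,1.6) {};
\node[vx,label=right:$b_3$] (b3) at (12,1.6) {};
\node[vx,label=above:$p_1$] (p1) at (1.2,5.9) {};
\node[vx,label=above:$q_1$] (q1) at (3.5,6.1) {};
\node[vx,label=right:$p_2$] (p2) at (6.6,5.9) {};
\node[vx,label=left:$q_2$] (q2) at (5.4,1.1) {};
\node[vx,label=below:$p_3$] (p3) at (8.5,0.9) {};
\node[vx,label=below:$q_3$] (q3) at (10.8,1.1) {};
\draw[tk] (b0)--(p1) (q1)--(b1)--(p2) (q2)--(b2)--(p3) (q3)--(b3);
\draw (b0)--(b1)--(b2)--(b3);
\draw (T1)--(p1)--(q1)--(T1) (T2)--(p2)--(q2)--(B2) (B3)--(p3)--(q3)--(B3);
\end{tikzpicture}
\caption{The drawing $\cE_2$ of $\Gamma$ for $c=13$, $m=3$ and $d=1$. The top and bottom sides are glued together to form the spine. The left and right sides then close up to $C_u$ and $C_v$, which are capped by empty disks.}
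\label{fig:graph}
\end{figure}

\begin{lemma}\label{lem:3conn}
The graph $\Gamma$ is $3$-connected.
\end{lemma}

\begin{proof}
Two disjoint cycles joined by a perfect matching form a $3$-connected graph. The cycles $C_u$ and $C_v$, together with the links, the spine and $A$, form a subdivision of such a graph. So it suffices to join every other vertex to $C_u\cup C_v$ by three paths that share only that vertex.

From $p_i$ or $q_i$, use the triangle $p_iq_iz_i$ and the paths $p_ib_{i-1}\dots b_0$, $q_ib_i\dots b_n$ and $z_i\dots x_1$. From $b_i$, use both directions of $A$ and the path $b_iq_iz_i\dots x_1$. From $x_j=z_i$, use both directions of the spine and the path $z_ip_ib_{i-1}\dots b_0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every admissible drawing of $\Gamma$ has at least $c$ crossings.
\end{lemma}

\begin{proof}
We may assume that no edge crosses itself. Each of $C_u$ and $C_v$ is uncrossed and has only one bridge, so it bounds an empty disk. Remove these two disks and cut along the spine. The drawing now lies in a rectangle whose top and bottom sides are copies of the spine. We may assume that the left side reads $x_1,u_1,\dots,u_k,b_0,x_1$ from bottom to top. There are two possibilities for the right side, read in the same direction.

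If it reads $x_m,v_k,\dots,v_1,b_n,x_m$, then all pairs of links cross, except possibly the exchanged pair. Since $k\ge6$, this gives at least $\binom k2-\varepsilon\ge2k+3-\varepsilon\ge c$ crossings.

Suppose it reads $x_m,b_n,v_1,\dots,v_k,x_m$. Then every link has $b_0$ above it and $b_n$ below it, so it crosses both $A$ and $A'$. If $\varepsilon=1$, the exchanged links also cross each other. This makes $2k+\varepsilon=c-1$ crossings, and we are done if a spoke is crossed.

Otherwise, fix a link. The path $A'$ can cross it only on thin edges, so for some $i$ the vertex $p_i$ is above the link and $q_i$ is below it. The spoke of $p_i$ therefore ends on the top side, and the spoke of $q_i$ on the bottom side. Hence the curve $z_ip_iq_iz_i$ separates $b_0$ from $b_n$. It has no vertex in common with $A$, so it crosses $A$. This crossing involves no link, and brings the total to $c$.
\end{proof}

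\begin{lemma}\label{lem:upper}
For every edge $f$ of $\Gamma$, the graph $\Gamma-f$ has an admissible drawing with fewer than $c$ crossings.
\end{lemma}

\begin{proof}
For $1\le i\le n$, we define a drawing $\cE_i$ in the second of the two rectangles above; see Figure~\ref{fig:graph}. The links run from left to right. The parts of $A$ and $A'$ up to $b_{i-1}$ and $p_i$ lie above the links, with their spokes going to the top side. The parts from $b_i$ and $q_i$ onwards lie below the links, with their spokes going to the bottom side. The edges $b_{i-1}b_i$ and $p_iq_i$ cross every link once and each other once. If $\varepsilon=1$, the exchanged links cross to the right of these two edges. Thus $\cE_i$ is admissible and has $c$ crossings.

If $f$ is a link, $b_{i-1}b_i$ or $p_iq_i$, then deleting it from $\cE_i$ saves a crossing. A half-turn of the rectangle interchanges $C_u$ with $C_v$ and the vertices $p_i$ with the vertices $q_{n+1-i}$. It preserves the construction, up to the choice of the exchanged links. So the following cases remain.
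\begin{itemize}
\item $f=p_iz_i$. In $\cE_i$, move $p_i$ close to $b_{i-1}$, and let the path $b_{i-1}p_iq_i$ descend to the left of $b_{i-1}b_i$. The two no longer cross.

\item $f=b_{i-1}p_i$. In $\cE_i$, draw the path $z_ip_iq_i$ alongside the uncrossed spoke $z_iq_i$.

\item $f=x_jx_{j+1}$. Take $\cE_i$ with $i=jd+1$. Lead $b_{i-1}b_i$ out through the gap in the top side and in through the gap in the bottom side. It now crosses only $p_iq_i$.

\item $f$ lies on the path $x_1u_1\dots u_k$. In $\cE_1$, lead $b_0b_1$ through the empty disk of $C_u$, in through the gap left by $f$, and down along the left side. It no longer crosses the link at $u_k$, and it gains no crossing.

\item $f=u_kb_0$. Now $b_0$ need not lie on the left side. Draw all of $A\cup A'$ below the links, with $b_0x_1$ and all spokes going to the bottom side. Only $\varepsilon$ crossings remain.

\item $f=b_0x_1$. In $\cE_1$, lead the link at $u_k$ through the empty disk of $C_u$ and in through the gap left by $f$. It crosses the spoke $p_1x_1$ instead of the two edges $b_0b_1$ and $p_1q_1$, and then resumes its course.\qedhere
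\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Let $\Gamma^*$ arise from $\Gamma$ by replacing every thick edge with $c$ parallel edges. Parallel edges do not cross each other in an optimal drawing. So if such a drawing of $\Gamma^*$ had fewer than $c$ crossings, every thick edge would have an uncrossed copy, contrary to Lemma~\ref{lem:lower}. Hence $\crn(\Gamma^*)\ge c$.

Let $G$ be a minimal subgraph of $\Gamma^*$ with $\crn(G)\ge c$. Then $G$ is $c$-crossing-critical. Uncrossed edges can be duplicated at no cost, so by Lemma~\ref{lem:upper}, $G$ contains a copy of every edge of $\Gamma$. Thus $G$ is $3$-connected by Lemma~\ref{lem:3conn}, and each of $x_1,\dots,x_m$ has degree at least $2d$ in $G$.
\end{proof}

\section{Concluding remarks and open problems}\label{sc:conclusion}

Both halves of the proof compare the same two costs: $k$ edges can cross each other, at cost $\binom k2$, or cross two paths, at cost $2k$. The first choice is no more expensive exactly when $k\le5$, which is the source of the threshold $13=2\cdot6+1$ found in~\cite{B}. Apart from this comparison, the assumption $c\le12$ served only to fix the constants.

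We made no attempt to optimize $D$, and the question from~\cite{B} of its least value is not answered here. Our bound is large because it is exponential in the depth of the search forest. The construction also leaves a question.

\begin{problem}
For each $c\ge13$, determine the multiplicities of the thick edges that turn the graph of Definition~\ref{def:graph} into a $c$-crossing-critical graph.
\end{problem}

\end{document}
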